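\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The onset of zero-range condensation for general jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In zero-range processes with power law or stretched exponential weights, the condensate is known to appear abruptly at a subextensive excess mass. We prove this under a single second moment condition on the weights, without monotonicity, smoothness or regular variation. There is a threshold across which $o(\sqrt L)$ additional particles take the maximum of the $L$ occupation numbers from $o(\sqrt L)$ to a size much larger than $\sqrt L$. The exponent two in the condition cannot be lowered. The result comes from a local limit theorem and a total variation approximation of the condensate, both uniform in the nonnegative excess mass. When the nucleation barrier varies regularly, we find the critical scale and the size of the condensate, and show that the condensation probability follows a logistic curve. With some smoothness we also obtain Gaussian fluctuations and a strong equivalence of ensembles. The results include lognormal weights, and nearly exponential weights, for which polylogarithmically many particles trigger a condensate of size $L^{1-o(1)}$.
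\end{abstract}

\section{Introduction}

In a zero-range process \cite{spitzer,andjel}, a site holding $n$ particles releases one of them at rate $g(n)$. The stationary state with $N$ particles on $L$ sites is the law of independent variables conditioned on their sum. If the rates decrease slowly enough to their limit, there is a finite critical density $\rho_c$, and at higher densities the surplus typically gathers on one site. The standard example is $g(n)=1+bn^{-\lambda}$, proposed by Evans \cite{evans}. Rigorous results at supercritical densities were obtained in \cite{jmp,gss,al}, and \cite{janson} surveys the equivalent random allocation model.

Armend\'ariz, Grosskinsky and Loulakis \cite{agl} described how the condensate first appears, for power law weights ($\lambda=1$, $b>3$) and pure stretched exponential weights ($0<\lambda<1$). At an explicit scale of the excess mass $N-\rho_cL$, the share of the excess held by the maximum jumps from $0$ to $2\lambda/(1+\lambda)$. They found the fluctuations on both sides of the jump, and worked out the critical window for $\lambda>1/2$. Their proofs start from local limit theorems of Doney \cite{doney} and A.\,V.~Nagaev \cite{avn} for these two families. Large deviations on the critical scale are studied in \cite{cg,jansen}.

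Other work on this transition also treats one class of tails at a time. Berger, Birkner and Yuan \cite{bby} cover intermediate regularly varying tails, including infinite variance, and apply their results to the zero-range process. Borovkov and Mogul'skii \cite{bm,mog} give local asymptotics for tails $e^{-q}$ with $q$ sufficiently smooth and regularly varying of index in $(0,1)$. Ercolani, Jansen and Ueltschi \cite{eju} allow analytic log-convex weights $e^{-q(n)}$ with $\log x\ll xq'(x)\le\alpha q(x)$ for some $\alpha<1$. These assumptions exclude nearly exponential weights. They also exclude $q=(\log x)^\beta$ with $1<\beta\le2$, a case which \cite{eju} leaves open. The theory of Denisov, Dieker and Shneer \cite{dds} applies to general subexponential laws, but its subject is the region where one summand takes the whole excess. For tail probabilities, as opposed to point probabilities, approximations on the whole axis go back to S.\,V.~Nagaev and Rozovskii \cite{svn,roz}.

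In this paper we replace the assumptions on the form of the tail by one summability condition. For rates that decrease to $1$, with stationary weights $w(n)=\prod_{k\le n}g(k)^{-1}$, it reads
\begin{equation}\label{intro}
\sum_n n^2\,\frac{w(n)^2}{w(2n)}<\infty .
\end{equation}
Theorem \ref{onset} shows that under this condition the onset of condensation is always sharp and discontinuous. Theorem \ref{llt} gives the partition function and the law of the condensate for all $N\ge\rho_cL$ in one formula, and Theorem \ref{bulk} describes the other sites. Under regular variation, Theorems \ref{window} and \ref{fluct} extend the main results of \cite{agl}, Theorems 2.1 and 2.3 there, to a range of weights running from power laws to nearly exponential ones. Throughout this range the condensation probability is logistic in $N$, and the width of the window times the size of the newborn condensate is $\sigma^2L$, where $\sigma^2$ is the critical variance. The range contains the case left open in \cite{eju}. It also contains the rates $g(n)=1+b(\log n)^{-\beta}$, for which we know of no earlier description of the transition. We do not treat infinite variance or $N<\rho_cL$, for which see \cite{bby} and \cite{agl}.

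Several ingredients are borrowed. Truncated and tilted measures are classical, and are used for this model in \cite{agl,cg}. The reduction to at most one large summand is in \cite[Lemma 2.5]{dds}, which builds on Rozovskii's work. Condition \eqref{intro} resembles a second moment version of Pitman's criterion for subexponentiality \cite{pitman}. Approximations by a Gaussian background plus one large summand also occur in the physics literature \cite{smith,burov}. The sudden birth of a droplet and logistic finite-size rounding are familiar from lattice models \cite{bck,bk}. The new step is in Lemmas \ref{local} and \ref{gap}: once the tilted weight of one occupation number exceeds a fixed envelope, the tilted weights grow geometrically from there on. This keeps the bulk in the Gaussian range and excludes small condensates, without any knowledge of where the transition lies.

\section{Definitions and results}

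\subsection{The zero-range process and its stationary weights}

Let $g(0)=0$ and $g(n)>0$ for $n\ge1$. Particles leave a site $x\in\{1,\dots,L\}$ at rate $g(\eta_x)$ and move according to an irreducible doubly stochastic matrix. Put $w(0)=1$, $w(n)=\prod_{k=1}^ng(k)^{-1}$ and $S_L=\sum_x\eta_x$. The stationary law with $N$ particles is
\[
\mu_{L,N}[\eta]\ \propto\ \one\{S_L=N\}\prod_{x=1}^Lw(\eta_x).
\]
We denote the largest and second largest occupation numbers by $M_L$ and $M_L^{(2)}$, and write $a\simeq b$ if $a/b\to1$. Our standing assumption is
\begin{equation}\label{H}
g(n)\to1\qquad\text{and}\qquad\sum_nn^2r_n<\infty,\qquad\text{where}\quad r_n=\sup_{m\ge n}\frac{w(n)w(m)}{w(n+m)}.\tag{H}
\end{equation}
For non-increasing rates the supremum is attained at $m=n$, which gives \eqref{intro}. Letting $m\to\infty$ shows that $r_n\ge w(n)$. So the critical law $p_n=w(n)/\sum_kw(k)$ exists and has finite mean $\rho_c$ and variance $\sigma^2$. If the $\eta_x$ are independent with this law under $\P$, then $\mu_{L,N}=\P[\,\cdot\mid S_L=N]$.

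A \emph{cutoff} is an integer sequence $K=K_L\to\infty$ with
\begin{equation}\label{cutoff}
K=o(\sqrt L)\qquad\text{and}\qquad L\sum_{n>K}r_n\to0 .
\end{equation}
Cutoffs exist because $x^2\sum_{n>x}r_n\to0$. We fix any one of them, and call $D_L=M_L\one\{M_L>K\}$ the size of the condensate. Unless stated otherwise, limits are taken as $L\to\infty$.

\subsection{Main results}

\begin{theorem}[\textbf{Sharp and discontinuous onset}]\label{onset}
Assume \eqref{H}. There are numbers $N_c=N_c(L)$ with $\sqrt L\ll N_c-\rho_cL\ll L$ such that the following holds for all $A,\eps>0$, uniformly in $N\ge\rho_cL$.

\noindent a) $\mu_{L,N}[M_L^{(2)}>K]\to0$ and $\mu_{L,N}[K<M_L\le A\sqrt L]\to0$.

\noindent b) If $N\le N_c-\eps\sqrt L$, then $\mu_{L,N}[M_L\le K]\to1$.

\noindent c) If $N\ge N_c+\eps\sqrt L$, then $\mu_{L,N}[M_L>A\sqrt L]\to1$.
\end{theorem}

To identify $N_c$ we need the rate function of the bulk. Let
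\[
\Lambda(s)=\log\sum_{n\le K}p_ne^{sn},\qquad\nu_s(n)=p_ne^{sn-\Lambda(s)}\one\{n\le K\},
\]
and define $s_-<0<s_+$ by
\begin{equation}\label{spm}
s_-=-\frac1K-\sup_{n>K}|\log g(n)|,\qquad\sum_{n\le K}n^2\big(p_ne^{s_+n}-2r_n\big)^+=\frac K{\sqrt L}.
\end{equation}
Put $n_\pm=L\Lambda'(s_\pm)$ and
\[
J(x)=\sup_s\{sx-L\Lambda(s)\}\qquad\text{for }n_-\le x\le n_+ .
\]
Extend $J$ to a $C^2$ function on $\R$ by keeping $J''$ constant on each side of this interval. For real $N$ and integer $m>K$ set
\[
T_N(m)=Lp_m\,e^{J(N)-J(N-m)},\qquad R(N)=\sum_{m>K}T_N(m).
\]
Let $\pi_N$ be the law with $\pi_N(0)=1/(1+R(N))$ and $\pi_N(m)=T_N(m)/(1+R(N))$ for $m>K$. We will see that $R$ increases continuously from $0$ to $\infty$. From now on $N_c$ denotes the solution of $R(N_c)=1$.

\begin{theorem}[\textbf{Local limit theorem and law of the condensate}]\label{llt}
Assume \eqref{H}. Uniformly in $N\ge\rho_cL$,
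\[
\P[S_L=N]\simeq\frac1{\sqrt{2\pi\sigma^2L}}\Big(e^{-J(N)}+L\sum_{m>K}p_me^{-J(N-m)}\Big),
\]
and the total variation distance between $\pi_N$ and the law of $D_L$ under $\mu_{L,N}$ tends to $0$.
\end{theorem}

Explicit scales are obtained from the function
\[
B(n)=-\log\big(n^3w(n)g(n)^n\big).
\]
Apart from the factor $n^3$, this is the cost of a droplet of $n$ particles at fugacity $g(n)$, that is, a nucleation barrier. We consider the condition
\begin{equation}\label{R}
B(n)\to\infty,\quad\text{and $B$ is regularly varying of index $1-\lambda$ for some }\lambda\in[0,1].\tag{R}
\end{equation}
Since $n^2/B(n)$ then has positive index, we can choose integers $m_L\gg\sqrt L$, and define $\Delta_L$, by
\begin{equation}\label{scales}
m_L^2\simeq2\sigma^2L\,B(m_L),\qquad\Delta_L=m_L+\sigma^2L\log g(m_L).
\end{equation}

\begin{theorem}[\textbf{Critical scale, critical window and law of large numbers}]\label{window}
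Assume \eqref{H} and \eqref{R}.

\noindent a) $N_c-\rho_cL\simeq\Delta_L$ and $m_L/\Delta_L\to2\lambda/(1+\lambda)$.

\noindent b) Uniformly in $N\ge\rho_cL$,
\[
\mu_{L,N}[M_L>K]=\Big(1+\exp\Big\{-\frac{m_L(N-N_c)}{\sigma^2L}\Big\}\Big)^{-1}+o(1).
\]
c) Suppose that $N\ge N_c-O(L/m_L)$ and $(N-N_c)/m_L\to\tau\in[0,\infty]$. If $\tau<\infty$, let $m^\circ=y_\tau m_L$, where $y_\tau\ge1$ solves
\begin{equation}\label{ytau}
y-1-\frac{1-\lambda}2\int_1^y\frac{du}{u^{1+\lambda}}=\tau .
\end{equation}
If $\tau=\infty$, let $m^\circ=N-N_c$ and $y_\tau=\infty$. Then $M_L/m^\circ\to1$ in probability under $\mu_{L,N}[\,\cdot\mid M_L>K]$.
\end{theorem}

For the fluctuations of the condensate we add a smoothness condition:
\begin{equation}\label{S}
w(n)=h(n)e^{-q(n)},\quad\text{with $h$ regularly varying, $q\in C^2$ and }\ \frac{x^2q''(x)}{B(\lfloor x\rfloor)}\to\lambda-1 .\tag{S}
\end{equation}

\begin{theorem}[\textbf{Fluctuations of the condensate and equivalence of ensembles}]\label{fluct}
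Assume \eqref{H}, \eqref{R} and \eqref{S}. Let $N$ be as in Theorem \ref{window} c), and put $\kappa=1-\frac{1-\lambda}2y_\tau^{-1-\lambda}$. The equation $q'(m)=J'(N-m)$ has a solution $m_*\simeq m^\circ$ with the following properties.

\noindent a) Under $\mu_{L,N}[\,\cdot\mid M_L>K]$, $(M_L-m_*)/\sqrt{\sigma^2L}$ converges in law to $\mathcal N(0,1/\kappa)$.

\noindent b) $R(N)\simeq\sqrt{2\pi\sigma^2L/\kappa}\;T_N(\lfloor m_*\rfloor)$.

\noindent c) Under $\mu_{L,N}[\,\cdot\mid M_L>K]$, delete the site of the maximum. The total variation distance between the law of the remaining configuration and $\nu_{q'(m_*)}^{\otimes(L-1)}$ converges to that between $\mathcal N(0,1/\kappa)$ and $\mathcal N(0,1)$. In particular it tends to $0$ if and only if $\lambda=1$ or $\tau=\infty$.
\end{theorem}

The last theorem again needs only \eqref{H}. Let $E_0=\{M_L\le K\}$. For $m>K$, let $E_m$ be the event that one site holds $m$ particles and all others hold at most $K$. Put $\tilde\eta_x=\eta_x\one\{\eta_x\le K\}$.

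\begin{theorem}[\textbf{The bulk}]\label{bulk}
Assume \eqref{H}. Uniformly in $N\ge\rho_cL$, the union of the $E_m$ with $N-m\in[n_-,n_+]$ has $\mu_{L,N}$-probability tending to $1$. Along any sequence of such $N$ and $m$, the following holds under $\mu_{L,N}[\,\cdot\mid E_m]$.

\noindent a) Uniformly in $1\le j\le K$, the probability that $\max_x\tilde\eta_x\le j$ is
\[
\exp\Big\{-L\sum_{j<n\le K}p_ne^{nJ'(N-m)}\Big\}+o(1).
\]
b) The process $\frac1{\sigma\sqrt L}\sum_{x\le tL}\big(\tilde\eta_x-\frac{N-m}L\big)$, $0\le t\le1$, converges in the Skorokhod space to a standard Brownian bridge.
\end{theorem}

\subsection{Discussion of the main results}

The table lists four families of examples. In the last row, $B$ is found by summing the identity $B(n)-B(n-1)=(n-1)\log\frac{g(n-1)}{g(n)}+O(1/n)$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c}
\text{model (for large $n$)}&\lambda&B(n)\simeq&m_L\simeq\\\hline
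g(n)=1+(b+o(1))/n,\ b>3&1&(b-3)\log n&\sigma\sqrt{(b-3)L\log L}\\
w(n)=e^{-(\log n)^\beta},\ \beta>1&1&(\log n)^\beta&\sigma\sqrt{2^{1-\beta}L(\log L)^\beta}\\
g(n)=1+(b+o(1))n^{-\lambda},\ b>0&\in(0,1)&\frac{b\lambda}{1-\lambda}n^{1-\lambda}&\big(\frac{2b\lambda}{1-\lambda}\sigma^2L\big)^{1/(1+\lambda)}\\
g(n)=1+b(\log n)^{-\beta},\ b,\beta>0&0&b\beta n(\log n)^{-\beta-1}&2b\beta\sigma^2L(\log L)^{-\beta-1}
\end{array}
\]
All four satisfy \eqref{H}, by \eqref{RH} below. Condition \eqref{S} holds for the weights of \cite{agl} and for the second row. For $g(n)=1+bn^{-\lambda}$ and for the last row it holds with $q(x)=\int^x\log g$. Condition \eqref{H} also holds if the variance is finite, $g\to1$ and $w(m)\le Cw(m')$ for $m\le m'\le2m$, since then $r_n\le Cw(n)$. It holds for the tails of \cite{eju} too, since concavity of $q$ and $xq'\le\alpha q$ give $r_n\le Ce^{-(1-\alpha)q(n)}$.

The first and third rows give back the critical scales and the jump of \cite{agl}. Here Theorem \ref{window} requires only the leading term of $g-1$, and gives the window for every $\lambda$. In the first three rows one can choose $K$ with $K\Delta_L/L\to0$. For $m=0$ and $N\le N_c+O(\sqrt L)$, the tilt in Theorem \ref{bulk} a) is then negligible. So the maximum in the fluid phase behaves like that of independent variables with law $p$, even inside the critical window.

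The last row behaves differently. There $\Delta_L\simeq b\sigma^2L(\log L)^{-\beta}$, and Theorem \ref{window} gives
\[
\frac{M_L}{N-\rho_cL}\longrightarrow\Big(1-\frac1t\Big)^+\quad\text{in probability, if}\quad\frac{N-\rho_cL}{\Delta_L}\to t\in(0,\infty).
\]
This limit is continuous in $t$, and the jump takes place on a smaller scale. The window has width $\sigma^2L/m_L\simeq(\log L)^{\beta+1}/(2b\beta)$, and crossing it creates a condensate of order $L(\log L)^{-\beta-1}$.

The equation for $m_*$ is a form of the current matching condition of \cite{cg}. It is observed in \cite{agl} that for $\lambda\le1/2$ the bulk is not close in total variation to the critical product measure, even at supercritical densities. Theorem \ref{fluct} c) shows that at such densities it is close to a truncated product measure with fugacity $e^{q'(m_*)}$.

The function $J$ can be made explicit when $r_n$ decays faster than every power. Take $K=\lfloor L^\eps\rfloor$ with $\eps<1/2$. By \eqref{spm}, the interval $[s_-,s_+]$ contains all $|s|\le1/(2K)$. On this set each derivative of $\Lambda$ is bounded uniformly in $L$, and at $0$ the derivatives differ from the cumulants of $p$ by $O(L^{-2})$. Taylor's formula for the Legendre transform gives
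\[
J(\rho_cL+k)=\frac{k^2}{2\sigma^2L}+L\sum_{j=3}^dc_j\Big(\frac kL\Big)^j+o(1)\qquad\text{for }|k|\le L^{1-2\eps},\ d\ge\frac1{2\eps},
\]
where the $c_j$ come from the Cram\'er series of $p$.

As an example take $q(x)=(\log x)^\beta$ and $h=1$, with $1<\beta\le2$, and let $k=N_c-\rho_cL$. Only the quadratic term of $J$ matters. Since $q''=o(1/L)$ near $k$, the minimum of $q(m)+(k-m)^2/(2\sigma^2L)$ near $k$ is $q(k)-(\frac12+o(1))\sigma^2Lq'(k)^2$. By \eqref{scales}, $\frac12\sigma^2Lq'(k)^2\simeq\frac{\beta^2}4(\log k)^{\beta-2}$. Theorem \ref{fluct} b) therefore gives
\[
\frac{k^2}{2\sigma^2L}=(\log k)^\beta-\log\big(p_0\sigma\sqrt{2\pi}\,L^{3/2}\big)-\one\{\beta=2\}+o(1),
\]
which locates $N_c$ up to a vanishing fraction of the window.

Finally, the exponent $2$ in \eqref{H} cannot be lowered, even for decreasing rates whose weights have moments of all orders.

\begin{proposition}\label{sharp}
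For every $\delta>0$ there are rates decreasing to $1$, with $w(n)\le e^{-\sqrt n}$ and $\sum_{n\ge1}n^{2-\delta}r_n<\infty$, that have the following property. Along some sequence $L\to\infty$ with $N\ge\rho_cL$ and $N/L\to\rho_c$, we have $M_L^{(2)}/\sqrt L\to\infty$ in $\mu_{L,N}$-probability.
\end{proposition}

\section{Proofs}

The constants $c,C>0$ do not depend on $L$ or $N$, and $L$ is taken large. We often use that $u_n=p_ne^{sn}$ satisfies, for any $s\in\R$,
\begin{equation}\label{shift}
u_{m+a}\ge\frac{u_a}{r_a}\,u_m\qquad\text{for }m\ge a .
\end{equation}
This follows from the definition of $r_a$ and from $p_a\le w(a)$.

\subsection{Preliminaries}

\begin{lemma}\label{merge}
For all $N$, $\ \mu_{L,N}[M_L^{(2)}>K]\le L\sum_{n>K}r_n$.
\end{lemma}

\begin{proof}
Fix a site $x$ and $n>K$, and consider the configurations with $\eta_x=n\le\max_{y\ne x}\eta_y$. Move all particles at $x$ to the first site $y\ne x$ attaining this maximum. The new configuration has its unique maximum at $y$, so the map is injective. The probability of the old configuration is at most $r_n$ times that of the new one. Hence these configurations have total probability at most $r_n$. Now sum over $x$ and $n$.
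\end{proof}

The next lemma is a standard local limit theorem for triangular arrays.

\begin{lemma}\label{array}
Let $\nu=\nu^{(L)}$ be laws on $\N_0$ with means $\bar\nu$, and let $\ell=\ell_L\to\infty$. If $\nu(0)\nu(1)\ge c$, then $\sup_n\nu^{\otimes\ell}[S_\ell=n]\le C/\sqrt\ell$. If
\begin{equation}\label{close}
\sum_n(1+n^2)\,|\nu(n)-p_n|\to0,
\end{equation}
then
\[
\sup_n\Big|\sqrt{2\pi\sigma^2\ell}\;\nu^{\otimes\ell}[S_\ell=n]-e^{-(n-\ell\bar\nu)^2/(2\sigma^2\ell)}\Big|\to0 .
\]
The laws $\nu_s$ satisfy \eqref{close}, and $\Lambda(s)\to0$, uniformly in $s\in[s_-,s_+]$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of the centred law. For $|t|\le\pi$,
\[
|\varphi(t)|^2\le1-2\nu(0)\nu(1)(1-\cos t)\le e^{-ct^2},
\]
and Fourier inversion gives the first claim. Under \eqref{close} the squares are uniformly integrable and the variances tend to $\sigma^2$, so $\varphi(t/\sqrt\ell)^\ell\to e^{-\sigma^2t^2/2}$. Fourier inversion and dominated convergence give the second claim.

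Clearly $s_-\to0$. Since $g\to1$, we have $p_Ke^{sK}\to\infty$ for each fixed $s>0$, so $s_+\to0$ as well. For $s\in[s_-,s_+]$ and $n\le K$ write
\[
p_ne^{sn}=\min\{p_ne^{sn},2r_n\}+(p_ne^{sn}-2r_n)^+ .
\]
In the norm of \eqref{close}, the first term tends to $p_n$ by \eqref{H} and dominated convergence. The second has norm at most $2K/\sqrt L$ by \eqref{spm}. Normalizing proves the last claim.
\end{proof}

It follows that $\Lambda'\to\rho_c$ and $\Lambda''\to\sigma^2$ uniformly on $[s_-,s_+]$. In particular $n_\pm=\rho_cL+o(L)$. As $J'$ is the inverse function of $L\Lambda'$ on $[n_-,n_+]$,
\begin{equation}\label{curv}
J''(x)=\frac{1+o(1)}{\sigma^2L}\qquad\text{uniformly in }x\in\R .
\end{equation}
By \eqref{cutoff} and the Cauchy--Schwarz inequality, $L\sum_{n>K}np_n=o(\sqrt L)$. So the minimum of $J$ is attained at
\begin{equation}\label{centre}
L\Lambda'(0)=\rho_cL+o(\sqrt L).
\end{equation}
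Since $|s_-|\ge1/K$, we also get $\rho_cL-n_-\gg\sqrt L$. Integrating \eqref{curv} gives, uniformly in $m>K$ and $N,N'\in\R$,
\begin{align}
T_N(m)&=Lp_m\exp\Big\{J'(N)m-(1+o(1))\frac{m^2}{2\sigma^2L}\Big\},\label{T1}\\
T_{N'}(m)&=T_N(m)\exp\Big\{(1+o(1))\frac{m(N'-N)}{\sigma^2L}\Big\}.\label{T2}
\end{align}
Thus $R$ is finite, continuous and strictly increasing from $0$ to $\infty$.

\subsection{Proof of Theorem \ref{llt}}

Let $Z_\ell(n)=\P[S_\ell=n,\ M_\ell\le K]$ and $\widehat Z(x)=e^{-J(x)}/\sqrt{2\pi\sigma^2L}$. For every $s$,
\[
Z_\ell(n)=e^{\ell\Lambda(s)-sn}\,\nu_s^{\otimes\ell}[S_\ell=n].
\]
Taking $s=J'(n)$ in Lemma \ref{array}, we find
\begin{equation}\label{ZZ}
Z_L(n)\simeq Z_{L-1}(n)\simeq\widehat Z(n)\qquad\text{uniformly in }n\in[n_-,n_+].
\end{equation}
Moreover, each $F\in\{Z_L,Z_{L-1},\widehat Z\}$ satisfies, for both choices of sign,
\begin{equation}\label{bounds}
\sqrt L\,e^{s_\pm n-L\Lambda(s_\pm)}F(n)\quad
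\begin{cases}\le C&\text{for all }n,\\ \ge c&\text{for }|n-n_\pm|\le2\sqrt L.\end{cases}
\end{equation}
For $Z_L$ and $Z_{L-1}$ this is Lemma \ref{array}. For $\widehat Z$ it follows from \eqref{curv}, because $n\mapsto s_\pm n-L\Lambda(s_\pm)$ is the tangent to $J$ at $n_\pm$.

Define two families of weights on $\{0\}\cup\{m>K\}$:
\begin{align*}
W(0)&=Z_L(N),&W(m)&=Lp_mZ_{L-1}(N-m),\\
\widehat W(0)&=\widehat Z(N),&\widehat W(m)&=Lp_m\widehat Z(N-m).
\end{align*}
Then $W(m)=\P[S_L=N,\ E_m]$, and $\widehat W$ is proportional to $\pi_N$. For $\widehat W$ we allow real $N$.

\begin{lemma}\label{local}
For each of the two families, the indices $m$ with $N-m\notin[n_-,n_+]$ carry a fraction $o(1)$ of the total weight, uniformly in $N\ge\rho_cL$.
\end{lemma}

\begin{proof}
The argument uses only the bounds \eqref{bounds}, so it is the same for both families.

\emph{The indices with $N-m>n_+$.} These are the $m<x$, where $x=N-n_+$, and we may assume $x>0$. Let $u_m=p_me^{s_+m}$, and divide all weights by $L^{-1/2}e^{L\Lambda(s_+)-s_+N}$. By \eqref{bounds}, the index $0$ now has weight at most $C$. An index $m>K$ has weight at most $CLu_m$, and at least $cLu_m$ if $|m-x|\le2\sqrt L$.

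By \eqref{spm} there is a smallest $a\in\{1,\dots,K\}$ with $u_a>2r_a$. Put $U(y)=\sum_{a\le m\le y}u_m$. Then \eqref{spm} also gives $K^2U(K)\ge K/\sqrt L$, so $LU(K)\ge1$. The indices $m<x$ therefore have total weight at most
\[
C+CLU(x)\le2CL\,U(x+K).
\]
By \eqref{shift}, $u_{m+a}\ge2u_m$ for all $m\ge a$. Hence $U(y+K)\ge U(y+a)\ge2U(y)$ for all $y$. The indices in $(x+K,\,x+K+\sqrt L\,]$ thus have total weight at least
\[
c\,\big(2^{\lfloor\sqrt L/K\rfloor}-1\big)L\,U(x+K).
\]
Since $\sqrt L/K\to\infty$, the first weight is negligible compared with the second.

\emph{The indices with $N-m<n_-$.} These are the $m>x$, where now $x=N-n_-\gg\sqrt L$. Let $u_m=p_me^{s_-m}$. By \eqref{spm}, $u_{m+1}\le e^{-1/K}u_m$ for $m\ge K$. With $d=\lfloor\sqrt L\rfloor$, summing over blocks of length $d$ gives
\[
\sum_{m>x}u_m\le\frac{e^{-d/K}}{1-e^{-d/K}}\sum_{x-d<m\le x}u_m .
\]
The prefactor tends to $0$, and \eqref{bounds} with the lower sign completes the proof.
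\end{proof}

Lemma \ref{local} and \eqref{ZZ} show that $\sum_m|W(m)-\widehat W(m)|=o\big(\sum_m\widehat W(m)\big)$. Lemma \ref{merge} shows that $\P[S_L=N]\simeq\sum_mW(m)$. Since $D_L=m$ on $E_m$, both assertions of Theorem \ref{llt} follow.\qed

\subsection{Proof of Theorem \ref{onset}}

\begin{lemma}\label{gap}
For every $A>0$, $\pi_N\big((K,A\sqrt L\,]\big)\to0$ uniformly in $N\in\R$.
\end{lemma}

\begin{proof}
Let $u_m=p_me^{J'(N)m}$. By \eqref{T1}, $T_N(m)\le Lu_m$ for all $m>K$, and $T_N(m)\ge e^{-3A^2/\sigma^2}Lu_m$ for $K<m\le2A\sqrt L$. Fix $t>0$ and let $a$ be the smallest integer above $K$ with $u_a>tr_a$, or $a=\infty$ if there is none. Then
\[
\pi_N\big((K,a)\big)\le tL\sum_{m>K}r_m\to0 .
\]
For $a\le m\le A\sqrt L$, \eqref{shift} gives $u_{m+a}\ge tu_m$, and so $\pi_N(m+a)\ge te^{-3A^2/\sigma^2}\pi_N(m)$. Summing over these $m$ yields $\pi_N\big([a,A\sqrt L\,]\big)\le e^{3A^2/\sigma^2}/t$. Let $L\to\infty$ and then $t\to\infty$.
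\end{proof}

Part a) follows from Lemmas \ref{merge} and \ref{gap} and Theorem \ref{llt}.

If $N=\rho_cL+A\sqrt L$, then $J(N)-\min J=O(1)$ by \eqref{curv} and \eqref{centre}. Hence $R(N)=O\big(L\sum_{m>K}p_m\big)\to0$, which shows that $N_c-\rho_cL\gg\sqrt L$. Since $\pi_{N_c}(0)=1/2$, Lemma \ref{local} forces $N_c\le n_+=\rho_cL+o(L)$.

By Lemma \ref{gap}, the terms with $m\le A\sqrt L$ contribute $o(1)$ to $R(N_c)=1$. So \eqref{T2} gives
\[
R(N_c-\eps\sqrt L)\le e^{-\eps A/(2\sigma^2)}+o(1),\qquad R(N_c+\eps\sqrt L)\ge(1-o(1))\,e^{\eps A/(2\sigma^2)} .
\]
As $A$ is arbitrary, the first quantity tends to $0$ and the second to $\infty$. Parts b) and c) follow from the monotonicity of $R$, Theorem \ref{llt} and part a).\qed

\subsection{Proof of Theorem \ref{window}}

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions \cite[Section 1.5]{bgt}. Write $w(n)=n^{-3}e^{-nv(n)}$. Then $v(n)\to0$ because $g\to1$, and
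\[
B(n)=nv(n)-n\log g(n)=n(n-1)\big(v(n-1)-v(n)\big)+O(1).
\]
Under \eqref{R} this gives $v(n-1)-v(n)\simeq B(n)/n^2$. So $v$ is eventually decreasing and positive, and by Karamata's theorem
\begin{equation}\label{kar}
\frac{B(n)}{nv(n)}\to\lambda .
\end{equation}
Also $n(v(n)-v(2n))\simeq B(n)\int_1^2u^{-1-\lambda}du$, and the integral is at least $1/2$. The monotonicity of $v$ then gives, for large $n$,
\begin{equation}\label{RH}
r_n\le8n^{-3}e^{-n(v(n)-v(2n))}\le8n^{-3}e^{-B(n)/3}.
\end{equation}
So far only $g\to1$ and \eqref{R} were used. Hence these two conditions imply \eqref{H} whenever $B(n)/\log\log n\to\infty$.

Put $B_L=m_L^2/(2\sigma^2L)\simeq B(m_L)\to\infty$. For $m>K$ and $y=m/m_L$ define
\[
\chi_L(y)=\frac{m_L}{B_L}\big(v(m)-v(m_L)\big),\qquad\chi(y)=\int_y^1\frac{du}{u^{1+\lambda}},\qquad\theta_L(N)=\frac{m_L}{B_L}\big(J'(N)-v(m_L)\big).
\]
The function $\chi_L$ is decreasing and vanishes at $1$. It converges to $\chi$ uniformly on compact subsets of $(0,\infty)$, and Potter's bounds give $\chi_L(y)\ge-C\sqrt y$. In this notation \eqref{T1} and \eqref{curv} become
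\begin{gather}
T_N(m)=\frac{p_0L}{m^3}\exp\Big\{-B_L\,y\,\big[\chi_L(y)-\theta_L(N)+(1+o(1))y\big]\Big\},\label{T3}\\
\theta_L(N')-\theta_L(N)=(2+o(1))\,\frac{N'-N}{m_L}.\label{theta}
\end{gather}

\begin{lemma}\label{laplace}
Let $\theta_L(N)\to\theta\in\R$. Then $R(N)\to0$ if $\theta<1$, and $R(N)\to\infty$ if $\theta>1$. If $\theta=1+2\tau$ with $\tau\ge0$, then for every $\eps>0$
\begin{equation}\label{conc}
\sum_{m>K:\ |m/m_L-y_\tau|>\eps}T_N(m)=o\big(1+R(N)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi(0+)=\infty$, the properties of $\chi_L$ provide $0<\delta<1<Y$ such that the square bracket in \eqref{T3} is positive for $y\notin[\delta,Y]$. For such $y$ we have $T_N(m)\le Lm^{-3}$. Among these terms, those with $m>A\sqrt L$ sum to at most $A^{-2}$. The others sum to $o(1+R(N))$ by Lemma \ref{gap}. As $A$ is arbitrary, the terms with $y\notin[\delta,Y]$ contribute $o(1+R(N))$.

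Let $I\subset(0,\infty)$ be a compact interval of positive length. The sum of $Lm^{-3}$ over $m/m_L\in I$ is of order $1/B_L$. Hence
\[
\frac1{B_L}\log\sum_{m/m_L\in I}T_N(m)\longrightarrow-\min_If,\qquad f(y)=y\big(\chi(y)+y-\theta\big).
\]
The function $\chi(y)+y$ has minimum value $1$, attained only at $y=1$. If $\theta<1$, then $f>0$, so $R(N)=o(1+R(N))$ and $R(N)\to0$. If $\theta>1$, then $f(1)<0$ and $R(N)\to\infty$.

Now let $\theta=1+2\tau\ge1$. For $y<1$ we have $f(y)>y(1-\theta)\ge f(1)$. Using $y^{-\lambda}-1=\lambda\chi(y)$, we compute
\[
f'(y)=2(y-1)+(1-\lambda)\chi(y)-2\tau,\qquad f''(y)=2-(1-\lambda)y^{-1-\lambda}.
\]
So $f'(1)\le0$, and $f''\ge1$ on $[1,\infty)$. The unique minimizer of $f$ is therefore the solution $y_\tau$ of \eqref{ytau}, and \eqref{conc} follows.
\end{proof}

\noindent\emph{a) The critical scale.} Apply the lemma to the real numbers $N$ with $\theta_L(N)=1\pm\eps$. Since $R$ and $\theta_L$ are increasing, we get $\theta_L(N_c)\to1$. By \eqref{curv} and \eqref{centre},
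\[
N_c-\rho_cL\simeq\sigma^2L\,v(m_L)+\tfrac12m_L .
\]
The right side is $\Delta_L+o(m_L)$, because $v(n)=\log g(n)+B(n)/n$. By \eqref{kar}, $m_L/(2\sigma^2Lv(m_L))\to\lambda$, which gives the limit of $m_L/\Delta_L$.

\medskip\noindent\emph{b) The window.} Fix $x\in\R$ and let $N=N_c+x\sigma^2L/m_L$. By \eqref{theta}, $\theta_L(N)\to1$. So \eqref{conc} holds with $y_0=1$, both at $N$ and at $N_c$. For $|m/m_L-1|\le\eps$, \eqref{T2} gives
\[
\big|\log\big(T_N(m)/T_{N_c}(m)\big)-x\big|\le\eps|x|+o(1).
\]
Since $R(N_c)=1$ and $\eps$ is arbitrary, $R(N)\to e^x$. The increasing functions $x\mapsto R(N)/(1+R(N))$ thus converge pointwise to a continuous distribution function, and hence uniformly. Now apply Theorem \ref{llt}.

\medskip\noindent\emph{c) The size of the condensate.} By b), $R(N)$ is bounded away from $0$. By Theorem \ref{llt} it is then enough to prove the claim for $\pi_N$ conditioned on $m>K$. If $\tau<\infty$, then $\theta_L(N)\to1+2\tau$ by \eqref{theta}, and the claim is \eqref{conc}.

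If $\tau=\infty$, then $\theta_L=\theta_L(N)\to\infty$ and $k:=\theta_Lm_L/2\simeq N-N_c$. Put $G=k^2/(2\sigma^2L)=B_L\theta_L^2/4$ and $\xi=m/k$. The exponent in \eqref{T3} equals
\[
G\big(2\xi-(1+o(1))\xi^2\big)-B_Ly\chi_L(y).
\]
Here $-B_Ly\chi_L(y)$ is at most $CG\theta_L^{-1/2}\xi^{3/2}$, and it is nonnegative for $m\ge m_L$. Fix $\eps\in(0,1)$. For large $L$, the exponent is at most $G(1-\eps^2/2)$ when $|\xi-1|>\eps$, and at least $G(1-\eps^2/3)$ when $|\xi-1|\le\eps/2$. So the terms with $|\xi-1|>\eps$ and $m>\sqrt L$ sum to at most $e^{G(1-\eps^2/2)}$, whereas
\[
R(N)\ge c\,\eps\,G^{-1}e^{G(1-\eps^2/3)}.
\]
Since $G\to\infty$, these terms are negligible. So are the terms with $m\le\sqrt L$, by Lemma \ref{gap}.\qed

\subsection{Proof of Theorem \ref{fluct}}

Let $I_j=\{x:|x-m^\circ|\le j\delta_Lm^\circ\}$. By the previous proof we can let $\delta_L\to0$ so slowly that $\delta_Lm^\circ\gg\sqrt L$ and $\sum_{m\in I_1}T_N(m)\simeq R(N)$. On $I_3$ the factor $h$ is constant up to a factor $1+o(1)$. To this accuracy, $T_N(m)$ is therefore proportional on $I_3$ to $e^{-\Phi(m)}$, where $\Phi(x)=q(x)+J(N-x)$.

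By \eqref{S}, \eqref{R} and \eqref{scales}, $\sigma^2Lq''\to-\frac{1-\lambda}2y_\tau^{-1-\lambda}$ uniformly on $I_3$. This includes the case $\tau=\infty$, since $B(n)/n^2$ has negative index. Together with \eqref{curv} it gives
\[
\Phi''=\frac{\kappa+o(1)}{\sigma^2L}\quad\text{on }I_3,\qquad\kappa\ge\tfrac12 .
\]
The minimizer $m_*$ of $\Phi$ on $I_3$ lies in $I_2$. Otherwise $\Phi$ would be monotone on $I_2$, and one component of $I_2\setminus I_1$ would carry at least $\frac12-o(1)$ times the weight of $I_1$. Thus $\Phi'(m_*)=0$, and the distance from $m_*$ to the ends of $I_3$ is much larger than $\sqrt L$. Taylor's formula gives, uniformly on $I_3$,
\begin{equation}\label{gauss}
T_N(m)\simeq T_N(\lfloor m_*\rfloor)\exp\Big\{-(\kappa+o(1))\frac{(m-m_*)^2}{2\sigma^2L}\Big\}.
\end{equation}
Summing over $m$ proves b). By Theorem \ref{llt}, \eqref{gauss} also shows that the conditional law of $M_L$ is within $o(1)$, in total variation, of the discrete Gaussian law with centre $m_*$ and variance parameter $\sigma^2L/\kappa$. This proves a).

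For c), note that $N-m_*\in[n_-,n_+]$ for large $L$. Otherwise $N-M_L$ would lie outside this interval with conditional probability at least $\frac12-o(1)$, contrary to Lemma \ref{local}. So $s=q'(m_*)=J'(N-m_*)$ belongs to $[s_-,s_+]$.

Given $E_m$, the $L-1$ remaining sites have law $\nu_s^{\otimes(L-1)}[\,\cdot\mid S_{L-1}=N-m]$. Apart from an event of probability $o(1)$, the two laws in c) thus have the same conditional distributions given the sum. Their distance is therefore, up to $o(1)$, the distance between the two laws of the sum. Both of these are asymptotically discrete Gaussian with centre $N-m_*+O(1)$. The variance parameter is $\sigma^2L/\kappa$ for the first, by \eqref{gauss}, and $\sigma^2L$ for the second, by Lemma \ref{array}. This proves c).\qed

\subsection{Proof of Theorem \ref{bulk}}

The first assertion follows from Lemmas \ref{merge} and \ref{local}. For the rest we adapt the arguments of \cite[Lemma 3.1 and Theorem 2.5]{agl}. Let $n=N-m$ and $s=J'(n)$. Given $E_m$, the sites outside the condensate have law $\nu_s^{\otimes\ell}[\,\cdot\mid S_\ell=n]$, where $\ell=L$ if $m=0$ and $\ell=L-1$ otherwise.

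\medskip\noindent a) Let $\psi=L\sum_{j<i\le K}p_ie^{si}$, and let $\nu_{s,j}$ be $\nu_s$ conditioned on $\{0,\dots,j\}$. The probability in question is
\[
\Big(1-\frac{\psi e^{-\Lambda(s)}}L\Big)^\ell\ \frac{\nu_{s,j}^{\otimes\ell}[S_\ell=n]}{\nu_s^{\otimes\ell}[S_\ell=n]} .
\]
The first factor is $e^{-\psi}+o(1)$, and the second is bounded by Lemma \ref{array}. This settles subsequences on which $\psi\to\infty$. If $\psi$ is bounded, then $\nu_{s,j}$ satisfies \eqref{close}, because $K^2\psi/L\to0$. Its mean differs from that of $\nu_s$ by $O(K/L)=o(L^{-1/2})$. So the second factor tends to $1$, again by Lemma \ref{array}.

\medskip\noindent b) By \cite[Theorem 24.2]{bill}, the partial sum process of exchangeable variables $\xi_1,\dots,\xi_L$ converges to a Brownian bridge if $\sum\xi_x\to0$, $\max|\xi_x|\to0$ and $\sum\xi_x^2\to1$ in probability. Take $\xi_x=(\tilde\eta_x-n/L)/(\sigma\sqrt L)$. The sum vanishes, and the maximum is $O(K/\sqrt L)$.

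For the third condition, split the $\ell$ sites into two halves. By Lemma \ref{array}, the conditional law of each half has a bounded density with respect to the product of the $\nu_s$. Under the product law the squares are uniformly integrable by \eqref{close}, so their average tends to $\sigma^2+\rho_c^2$ in probability. The same then holds under the conditional law. Since $n/L\to\rho_c$, we get $\sum\xi_x^2\to1$.\qed

\subsection{Proof of Proposition \ref{sharp}}

We use the following result (\cite[Theorem 19.34]{janson}, see also \cite{al}). If $w(n)\simeq cn^{-b}$ with $b>2$, and $N/L$ tends to a finite limit above the critical density, then $M_L^{(2)}/L^{1/(b-1)}$ converges in law to a Fr\'echet variable.

Fix $b\in(2,3)$ with $b>3-\delta$. We will choose $0=k_1<k_2<\cdots$, with $k_j\ge j^2$ for $j\ge2$, and set
\[
g(n)=(1+1/n)^b\,e^{1/j}\qquad\text{for }k_j<n\le k_{j+1}.
\]
For any such choice, $g$ decreases to $1$ and $\log g(n)\ge n^{-1/2}$, so $w(n)\le e^{-\sqrt n}$. Also
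\[
r_n=\prod_{i=1}^n\frac{g(n+i)}{g(i)}\le2^b(n+1)^{-b},
\]
so $\sum_{n\ge1}n^{2-\delta}r_n<\infty$.

Suppose that $k_1,\dots,k_j$ have been chosen. Let $g_j(n)=g(n)e^{-1/j}$ for $n\le k_j$, and $g_j(n)=(1+1/n)^b$ for $n>k_j$. The corresponding weights satisfy $w_j(n)\simeq c_jn^{-b}$. Denote their critical density by $\rho_j$. Since $1/(b-1)>1/2$, we can choose $L_j\ge j$ and $N_j=\lceil(\rho_j+1/j)L_j\rceil$ so that, for the rates $g_j$, we have $M_{L_j}^{(2)}>j\sqrt{L_j}$ with probability at least $1-1/j$. Now choose $k_{j+1}\ge N_j$. On $\{1,\dots,N_j\}$ the rates $g$ and $g_j$ differ by a constant factor, so they define the same measure $\mu_{L_j,N_j}$.

It remains to compare $\rho_j$ with $\rho_c$. Since $g_j\le g$, the ratio $w_j/w$ is non-decreasing, and so $\rho_j\ge\rho_c$. Since $w_j\to w$ pointwise and $w_j(n)\le(n+1)^{-b}$, dominated convergence gives $\rho_j\to\rho_c$. Hence $N_j\ge\rho_cL_j$ and $N_j/L_j\to\rho_c$.\qed

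\end{document}
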